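\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\def\clC{{\mathcal C}} \def\clK{{\mathcal K}} \def\clM{{\mathcal M}}
\def\clO{{\mathcal O}} \def\clP{{\mathcal P}} \def\clX{{\mathcal X}}
\def\clY{{\mathcal Y}}
\def\bbC{{\mathbb C}} \def\bbP{{\mathbb P}} \def\bbQ{{\mathbb Q}} \def\bbZ{{\mathbb Z}}
\def\frB{{\mathfrak B}} \def\frC{{\mathfrak C}} \def\frD{{\mathfrak D}}
\def\frM{{\mathfrak M}} \def\frN{{\mathfrak N}}
\def\ttau{{\widetilde{\tau}}} \def\tsig{{\widetilde{\sigma}}}
\def\Mbar{\overline{M}} \def\Ibar{\bar{I}}
\newcommand{\vir}[1]{[#1]^{vir}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title[The product formula for stacks]{A short proof of the Gromov-Witten product formula for stacks}
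\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
Andreini, Jiang and Tseng computed the orbifold Gromov-Witten classes of a product of two smooth proper Deligne-Mumford stacks from those of the factors. We give a short proof of their theorem, at the level of virtual fundamental classes and for gerby graphs. The auxiliary moduli stack on which the argument rests is identified with a fiber of a morphism between stacks of twisted stable maps, and neither log structures nor valuative criteria are needed. We also make two corrections to the statement, without which it is false.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Gromov-Witten invariants of orbifolds go back to Chen and Ruan \cite{CR} in symplectic geometry and to Abramovich, Graber and Vistoli \cite{AGV} in algebraic geometry. A basic question is how they behave under products of targets. For smooth projective varieties, Behrend \cite{Beh99} showed that the Gromov-Witten classes of a product are the cup products of the classes of the factors. Andreini, Jiang and Tseng \cite{AJT} extended this to a product $\clX_1\times\clX_2$ of smooth proper Deligne-Mumford stacks with projective coarse moduli spaces. Logarithmic \cite{LQ}, \cite{Herr} and symplectic \cite{HS} versions of Behrend's theorem have appeared since. For stacks we know of no proof other than that of \cite{AJT}, which is still the one invoked in \cite{Tseng}.

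This paper gives a short proof of the product formula for stacks, {\bf Theorem \ref{product}}, and of the identities between virtual classes that lie behind it, {\bf Theorems \ref{graph} and \ref{weighted}}. These correspond to Theorems 4.6, 3.13 and 4.3 of \cite{AJT}. We keep Behrend's plan, which compares the moduli stacks of maps through a stack $\frD$ of diagrams of curves $\clC_1\leftarrow\clC\to\clC_2$. Most of the work in \cite{AJT} goes into this stack, which is studied for every graph by means of log twisted curves. Three observations replace that work.
\begin{enumerate}
\item The stack $\frD$ comes from the moduli problem we started with, the targets $\clX_i$ being replaced by the curves $\clC_i$. It is the fiber of $\clK(\clC_1\times\clC_2)\to\clK(\clC_1)\times\clK(\clC_2)$ over $(\id,\id)$. Its algebraicity and relative properness are therefore automatic.
\item A deformation of $\clC$ induces one of $\clC_i$ by pushing forward the structure sheaf. This gives the required \'etaleness without charts at the nodes.
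\item The stack $\frD$ is needed only for a graph with one vertex and no edges. There the comparison is birational, so no degree has to be computed. Other graphs follow from the divisor equation and the gluing formula, and the constant of \cite{AJT} is read off from the inertia stacks.
\end{enumerate}

The closest precedent for (1) is \cite[Section 3.1]{HW}, where Herr and Wise, working on a different problem, prove that a stack of partial stabilizations is proper by placing it inside a stack of relative stable maps. The device in (2) is standard in deformation theory; for the corresponding statements about ordinary curves see \cite[Lemma 7]{Beh97} and \cite[Lemma B]{AMW}. The results we quote are foundations of orbifold Gromov-Witten theory and general properties of virtual classes. They are stated in Section \ref{preparation}, and none is taken from \cite{AJT} or \cite{Beh99}.

The statements in \cite{AJT} need two corrections, already for varieties. First, one must sum over all curve classes with given projections to the factors, as is done in \cite{HS}. Second, an unstable vertex of the graph must have degree zero in one of the factors. This is exactly the condition for the two sides to have the same dimension, and when it fails we show that the left side is zero. {\bf Remark \ref{necessity}} gives a counterexample to the formula without each correction.

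Section \ref{preparation} proves two lemmas on twisted curves and collects the quoted results. Section \ref{identity} establishes the identity between virtual classes, first for one vertex and then for graphs. The product formula is deduced in Section \ref{classes}.

\subsection{Notations and Conventions}\label{conventions}
All stacks are locally of finite type over $\bbC$. Chow groups and (co)homology have rational coefficients. Twisted curves \cite{AV} are balanced, and the coarse moduli spaces of $\clC$, $\clY$ are written $C$, $Y$. References to \cite{AJT} follow the arXiv version.

A {\em target} is a connected smooth proper Deligne-Mumford stack $\clY$ with $Y$ projective. A {\em sector} $a$ is a connected component $I(\clY)_a$ of the inertia stack. Its {\em order} $\gamma(a)$ is the order of the automorphisms it parametrizes. It is a $\mu_{\gamma(a)}$-gerbe over a component $\Ibar(\clY)_a$ of the rigidified inertia stack, which is smooth and classifies representable maps from cyclotomic gerbes to $\clY$ \cite[Section 3]{AGV}. Inversion of automorphisms is denoted by $\iota$.

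We fix targets $\clX_1,\clX_2$ and put $\clX=\clX_1\times\clX_2$. The {\em degree} of a map to $\clX$ is the pair $(\beta_1,\beta_2)\in H_2(X_1,\bbZ)\oplus H_2(X_2,\bbZ)$. This is the same as its class in $H_2(X,\bbZ)$ when $H_1(X_1,\bbZ)\otimes H_1(X_2,\bbZ)=0$. Since $I(\clX)=I(\clX_1)\times I(\clX_2)$, a sector of $\clX$ is a pair $a=(a_1,a_2)$, and $\gamma(a)=\operatorname{lcm}(\gamma(a_1),\gamma(a_2))$. Rigidifying $I(\clX)_a$ along the two groups $\mu_{\gamma(a)}\subset\mu_{\gamma(a_1)}\times\mu_{\gamma(a_2)}$, we see that
\begin{equation}\label{kappa}
\Ibar(\clX)_a\to\Ibar(\clX_1)_{a_1}\times\Ibar(\clX_2)_{a_2}
\end{equation}
is a gerbe under a group of order $\gamma(a_1)\gamma(a_2)/\gamma(a)$.

\section{Preparatory material}\label{preparation}

\subsection{Contractions of twisted curves}
Call a proper morphism $q:C\to C'$ of nodal curves over $\bbC$, not necessarily complete, a {\em collapse} if it is an isomorphism outside finitely many fibers, each of which is a point or a tree of smooth rational curves. A tree $T=q^{-1}(y)$ meets the rest of $C$ in one node for each branch of $C'$ at $y$. Since $H^0(T,\clO_T)=\bbC$ and $H^1(T,\clO_T)=0$, a collapse satisfies $Rq_*\clO_C=\clO_{C'}$.

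\begin{definition}
A {\em contraction} of $n$-pointed twisted curves over a scheme $S$ is an $S$-morphism $q:\clC\to\clC'$ whose coarse morphism $C\to C'$ preserves the $n$ sections and is a collapse over every $\bbC$-point of $S$.
\end{definition}

Contractions need not be representable. The next lemma is in the spirit of \cite[Section 9]{AV}; see \cite{OW} for a study of contractions of more general curves.

\begin{lemm}\label{rational}
Let $q:\clC\to\clC'$ be a contraction over $S$.
\begin{enumerate}
\item The map $\clO_{\clC'}\to Rq_*\clO_\clC$ is an isomorphism.
\item Let $\Sigma\subset\clC$ and $\Sigma'\subset\clC'$ be corresponding markings, of orders $r$ and $s$. Then $s$ divides $r$, and $q$ restricts to a morphism $\Sigma\to\Sigma'$ which is $\zeta\mapsto\zeta^{r/s}$ on bands. In particular $Rq_*\clO_\Sigma=\clO_{\Sigma'}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Suppose first that $S=\Spec\bbC$. Near a point $y\in C'$ write $\clC'=[U/\mu_s]$, where $\mu_s$ is the stabilizer at $y$. Let $V$ be the coarse space of $U\times_{\clC'}\clC$. Pushforward to a coarse space is exact and preserves $\clO$, so for (1) it is enough to show that $V\to U$ is a collapse. For $s=1$ this is the hypothesis.

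If $s>1$ then $y$ is a node or a marking. The fiber $T\subset C$ over $y$ has two {\em ends}: the two branches at $y$, or the single branch and the marking. It contains no other marking. The curve $V$ is a $\mu_s$-cover of a neighborhood of $T$, branched only at nodes and markings, and its monodromy around a branch at $y$ generates $\mu_s$. The monodromies on the two sides of a node are inverse because $\clC$ is balanced. Those at the special points of a component of $T$ have product $1$. Working inward from the leaves of $T$, we find that the monodromy is trivial off the path joining the two ends, and is carried unchanged along that path. So each component on the path is covered by one rational curve, totally ramified over two points, and the subtrees hanging off the path are covered trivially. The preimage of $T$ is therefore a tree of rational curves, or a point if $T$ is a point. This proves (1). When $y$ is a marking, it also shows that the map on stabilizers sends $e^{2\pi i/r}$ to $e^{2\pi i/s}$.

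For general $S$, both curves are flat over $S$, so (1) follows by base change and Nakayama's lemma. It remains to see that $\Sigma$ maps into $\Sigma'$ scheme-theoretically. For $s=1$ this is the hypothesis. For $s>1$ the band of $\Sigma$ acts nontrivially on $q^*\clO(\Sigma')|_\Sigma$, so the section defining $\Sigma'$ pulls back to zero.
\end{proof}

\begin{lemm}\label{deform}
Let $B\to A$ be a surjection of local Artinian $\bbC$-algebras with one-dimensional kernel. Let $q:\clC_A\to\clC'_A$ be a contraction over $A$, and let $\clC_B$ be a pointed twisted curve over $B$ extending $\clC_A$. Then $q$ extends to a contraction $\clC_B\to\clC'_B$, uniquely up to unique isomorphism.
\end{lemm}
\begin{proof}
Nilpotent thickenings do not change the \'etale site. By {\bf Lemma \ref{rational}}, any extension has structure sheaf $q_*\clO_{\clC_B}$, and its markings have structure sheaves $q_*\clO_{\Sigma_B}$. This gives uniqueness.

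For existence, take these sheaves of rings as the definition of $\clC'_B$ and $\Sigma'_B$. Denote closed fibers by the subscript $0$. By {\bf Lemma \ref{rational}}, pushing forward $0\to\clO_{\clC_0}\to\clO_{\clC_B}\to\clO_{\clC_A}\to0$ gives an exact sequence
$$0\to\clO_{\clC'_0}\to q_*\clO_{\clC_B}\to\clO_{\clC'_A}\to0.$$
Thus $\clC'_B$ is a flat deformation of $\clC'_A$. In the same way $\Sigma'_B$ is a flat deformation of $\Sigma'_A$, and $\Sigma'_B\to\clC'_B$ is a closed immersion because it is one over $A$. Given flatness, the conditions defining a pointed twisted curve \cite[Definition 4.1.2]{AV} can be checked on the closed fiber. The natural map $\clC_B\to\clC'_B$ preserves the markings, so it is a contraction.
\end{proof}

\subsection{Twisted stable maps}\label{maps}
We will apply the following foundational theorem to singular targets as well as smooth ones.

\begin{theo}[{\cite[Theorem 1.4.1 and Proposition 9.1.1]{AV}}]\label{AV}
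Let $S$ be a scheme of finite type, and let $\clY\to S$ be a proper Deligne-Mumford stack whose coarse space is projective over $S$, with a fixed polarization.
\begin{enumerate}
\item The $n$-pointed twisted stable maps to $\clY$ of genus $g$ and degree $d$, that is, the representable maps whose coarse map is stable, form a proper Deligne-Mumford stack $\clK_{g,n}(\clY/S,d)$ over $S$.
\item Let $f:\clC\to\clY$ be any family of maps from $n$-pointed twisted curves of genus $g$. If $2g-2+n>0$ or $f$ has nonzero degree, then $f$ is a contraction followed by a twisted stable map. This factorization is unique up to unique isomorphism.
\end{enumerate}
\end{theo}

The stable map in (2) is the {\em stabilization} of $f$. By uniqueness it commutes with base change, and it does not change when $f$ is preceded by a contraction.

Let $\frM$ be the stack of twisted curves of genus $g$ with $n$ markings of prescribed orders. It is smooth of dimension $3g-3+n$ and flat over the stack of prestable curves \cite[Section 1]{Ols}. Suppose $2g-2+n>0$. Then $\frM$ is flat over $\Mbar_{g,n}$, by \cite[Proposition 3]{Beh97}. A smooth twisted curve is the root stack of its coarse curve along the markings \cite[Theorem 4.2.1]{AGV}, so the smooth curves form a dense open substack $M_{g,n}\subset\frM$.

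\subsection{Virtual classes}\label{virtual}
Let $\clK$ be a stack of twisted stable maps to a target $\clY$, with universal map $f:\clC\to\clY$. The universal curve $\pi:\clC\to\clK$ is pulled back from the universal curve $\frC\to\frM$. By the projection formula, the differential
$$df:f^*\Omega_\clY\to L_{\clC/\frC}=\pi^*L_{\clK/\frM}$$
is the same thing as a morphism $E:=(R\pi_*f^*T_\clY)^\vee\to L_{\clK/\frM}$. This is the perfect obstruction theory which defines $\vir{\clK}$; see \cite[Section 6]{BF} and \cite[Section 4]{AGV}.

The virtual class of a product of stacks, for the sum of their obstruction theories, is the product of the virtual classes \cite[Proposition 7.4]{BF}. We also need two facts about base change.

\begin{theo}\label{basechange}
Consider a cartesian square
$$\xymatrix{F'\ar[r]^h\ar[d]&F\ar[d]\\ \frN'\ar[r]^l&\frN}$$
where $F,F'$ are Deligne-Mumford stacks of finite type and $\frN,\frN'$ are algebraic stacks of pure dimension. Let $F\to\frN$ carry a perfect obstruction theory, and give $F'\to\frN'$ its pullback.
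\begin{enumerate}
\item If $l$ is a regular local immersion, then $\vir{F'}=l^!\vir{F}$.
\item If $l$ is proper, birational and of Deligne-Mumford type, then $h_*\vir{F'}=\vir{F}$.
\end{enumerate}
\end{theo}

Part (1) is \cite[Proposition 7.2]{BF}, together with \cite{Kre}. Part (2) is Costello's pushforward formula \cite[Theorem 5.0.1]{Cos}, in the corrected form \cite[Theorem 1.1]{HW}.

\subsection{Gerby graphs}\label{graphs}
A {\em type} $v$ for a target $\clY$ consists of a genus $g$, a degree $\beta$, and $n$ sectors. It is {\em stable} if $2g-2+n>0$. If $v$ is stable or $\beta\neq0$, we write $\clK(\clY,v)$ for the stack of twisted stable maps of this type. Its evaluation maps $\overline{ev}_j$ take values in the prescribed components of $\Ibar(\clY)$.

A {\em gerby $\clY$-graph} $\ttau$ is a connected graph with a genus and a degree at each vertex and a sector at each flag, the two flags of an edge having inverse sectors. Each vertex thus has a type. We require unstable vertices to have nonzero degree. As in \cite{AJT}, we also require the absolute stabilization $\tau^s$ to be nonempty, which means that some vertex is stable. An unstable vertex then has genus zero and valence one or two. Put
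$$\Mbar(\tau^s)=\prod_{v\text{ stable}}\Mbar_{g(v),n(v)},\qquad \gamma(\ttau)=\prod_{e\text{ edge}}\gamma(e),$$
where $\gamma(e)$ is the order of the sectors at $e$.

We use three standard properties of virtual classes.
\begin{enumerate}
\item[(A)] {\em Forgetting a marking} \cite[Corollary 9.1.3]{AV}, \cite[Section 8]{AGV}. The stack of maps with one extra untwisted marking is the universal curve over $\clK(\clY,v)$, and the extra evaluation map is the universal map. Its virtual class is the flat pullback of $\vir{\clK(\clY,v)}$.
\item[(B)] {\em Degree zero} \cite[Section 8]{AGV}. The stack of three-pointed maps of genus and degree zero with untwisted third marking is $I(\clY)$, and its virtual class is the fundamental class. An automorphism of order $r$ corresponds to the map $[\bbP^1/\mu_r]\to B\mu_r\to\clY$.
\item[(C)] {\em Gluing} \cite[Section 5]{AGV}. Orient each edge $e=(j,j')$, and let $\Ibar$ be the product over the edges of the components of $\Ibar(\clY)$ prescribed at the flags $j$. The stack of $\ttau$-marked twisted stable maps and its virtual class are
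\begin{equation}\label{glue}
\begin{split}
\clK(\clY,\ttau)&=\Big(\prod_v\clK(\clY,v)\Big)\times_{\Ibar\times\Ibar}\Ibar,\\
\vir{\clK(\clY,\ttau)}&=\delta_{\Ibar}^!\prod_v\vir{\clK(\clY,v)}.
\end{split}
\end{equation}
Here $\delta_{\Ibar}$ is the diagonal, and the map to $\Ibar\times\Ibar$ is $(\overline{ev}_j,\iota\circ\overline{ev}_{j'})_e$.
\end{enumerate}
In \cite{AGV} property (C) is stated for one edge, separating or not. The general case follows by cutting one edge at a time, since Gysin maps commute.

Projecting to a factor can produce a vertex of genus and degree zero with one or two flags. Let $f:\clC\to\clY$ be a family of such maps over $S$, not necessarily representable. Locally on $S$ we may add untwisted markings until there are three, and stabilize. By (B) and {\bf Lemma \ref{rational}}, the Stein factorization of $\clC\to\clY\times S$ is then $B\mu_r\times S$. So $f$ factors canonically through a gerbe over $S$ which is representable over $\clY$, and we regard this gerbe as the stabilization of $f$. If there are two markings, both map onto it and they give it opposite bands. If there is one, then $r=1$.

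Accordingly, a {\em degenerate} type has genus and degree zero, and either two sectors $a,\iota(a)$ or a single untwisted sector $a$. For such a type we put
\begin{equation}\label{degenerate}
\clK(\clY,v)=\Ibar(\clY)_a,\qquad \vir{\clK(\clY,v)}=\frac{1}{\gamma(a)}[\Ibar(\clY)_a],
\end{equation}
with evaluation maps $\id$ and, if there is a second flag, $\iota$. This class is the pushforward of the class $[I(\clY)_a]$ in (B).

Now (\ref{glue}) can serve as a definition for a graph $\tsig$ that has degenerate vertices. Let $\ttau$ be its stabilization \cite[Proposition 1.13]{BM}, obtained by deleting these vertices one at a time. At each step two edges merge into one, or an edge becomes a tail. In (\ref{glue}) this removes one edge of order $\gamma(a)$ and one factor (\ref{degenerate}), which was attached along an isomorphism. Hence
\begin{equation}\label{delete}
\clK(\clY,\tsig)=\clK(\clY,\ttau),\qquad \gamma(\tsig)\vir{\clK(\clY,\tsig)}=\gamma(\ttau)\vir{\clK(\clY,\ttau)}.
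\end{equation}

\section{Comparison of virtual fundamental classes}\label{identity}
The goal of this Section is {\bf Theorem \ref{graph}}. Its essential case is that of one stable vertex, {\bf Theorem \ref{vertex}}, which we treat first.

\subsection{Set-up}
Let $v$ be a type for $\clX$, with projections $v_1,v_2$. Put $\clK=\clK(\clX,v)$ and $\clK_i=\clK(\clX_i,v_i)$. Projecting a map to $\clX_i$ and stabilizing gives
$$p=(p_1,p_2):\clK\to\clK_1\times\clK_2.$$
By {\bf Lemma \ref{rational}}(2), $p$ commutes with the evaluation maps via (\ref{kappa}).

Until Section \ref{unstable_section} we assume that $v$ is stable. Let $\frM,\frM_1,\frM_2$ be the stacks of twisted curves with the genus and marking orders prescribed by $v,v_1,v_2$. Write $\Mbar=\Mbar_{g,n}$ and
$$P=\clK_1\times_{\Mbar}\clK_2,\qquad \frB=\frM_1\times_{\Mbar}\frM_2.$$
A contraction identifies the stabilizations of the coarse curves, so $p$ lifts to a morphism $h:\clK\to P$. We will complete these maps to Behrend's diagram
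\begin{equation}\label{main}
\vcenter{\xymatrix{
\clK\ar[r]^h\ar[d]&P\ar[r]\ar[d]\ar@{}[rd]|{\square}&\clK_1\times\clK_2\ar[d]\\
\frD\ar[r]^l\ar[d]_\varepsilon&\frB\ar[r]^-{\Delta'}\ar[d]\ar@{}[rd]|{\square}&\frM_1\times\frM_2\ar[d]\\
\frM&\Mbar\ar[r]^-\Delta&\Mbar\times\Mbar.
}}
\end{equation}

\subsection{The stack $\frD$}
An object of $\frD$ over $S$ consists of curves $\clC\in\frM(S)$ and $\clC_i\in\frM_i(S)$, together with contractions $q_i:\clC\to\clC_i$ such that
$$(q_1,q_2):\clC\to\clC_1\times_S\clC_2$$
is a twisted stable map. The morphism $\varepsilon$ remembers $\clC$. The morphism $l$ remembers $\clC_1$, $\clC_2$ and the induced isomorphism of their stabilized coarse curves.

\begin{prop}\label{proper}
The stack $\frD$ is algebraic, and $\frD\to\frM_1\times\frM_2$ is proper and of Deligne-Mumford type.
\end{prop}
\begin{proof}
We may check this over the members $S$ of a smooth cover of $\frM_1\times\frM_2$. Take $S$ affine, and such that the coarse curve $C_i$ has a relatively ample line bundle, of degree $d_i$ say. Apply {\bf Theorem \ref{AV}} to $\clC_1$, $\clC_2$ and $\clC_1\times_S\clC_2$. Projection and stabilization give a morphism
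$$\clK_{g,n}(\clC_1\times_S\clC_2/S,d_1+d_2)\to\clK_{g,n}(\clC_1/S,d_1)\times_S\clK_{g,n}(\clC_2/S,d_2)$$
of proper Deligne-Mumford stacks over $S$. The identity maps of the pointed curves $\clC_i$ form a section of the right side. By {\bf Theorem \ref{AV}}(2), the stabilization of a map $q_i:\clC\to\clC_i$ is isomorphic to the identity exactly when $q_i$ is a contraction, and the isomorphism is then unique. In that case the marking orders of $\clC$ are the prescribed least common multiples, by {\bf Lemma \ref{rational}}(2) and the representability of $(q_1,q_2)$. So $\frD\times_{\frM_1\times\frM_2}S$ is the fiber over this section, and is a proper Deligne-Mumford stack over $S$.
\end{proof}

\begin{prop}\label{etale}
The morphism $\varepsilon:\frD\to\frM$ is \'etale.
\end{prop}
\begin{proof}
By {\bf Lemma \ref{deform}}, $q_1$ and $q_2$ extend uniquely along any small deformation of $\clC$. Representability and stability of $(q_1,q_2)$ are conditions on the closed fiber. So $\varepsilon$ satisfies the infinitesimal criterion.
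\end{proof}

\subsection{The morphism $l$}

\begin{prop}\label{birational}
The stacks $\frD$ and $\frB$ are irreducible, and $l$ is proper, birational and of Deligne-Mumford type.
\end{prop}
\begin{proof}
Since $\Delta'$ is representable and separated, $l$ is proper and of Deligne-Mumford type by {\bf Proposition \ref{proper}}.

The morphisms $\frB\to\frM_i$ and $\varepsilon$ are flat, hence open, so they pull back dense open substacks to dense open substacks. Thus $M_{g,n}\times_{\Mbar}M_{g,n}=M_{g,n}$ is dense in $\frB$, and $\varepsilon^{-1}(M_{g,n})$ is dense in $\frD$. If $\clC$ is a smooth twisted curve over $\bbC$, then $q_i$ is an isomorphism on coarse curves, and so it is the canonical map between two root stacks of $C$. Conversely these canonical maps define a point of $\frD$. Hence the \'etale morphism $\varepsilon$ is an isomorphism over $M_{g,n}$, and $l$ restricts to the identity of $M_{g,n}$.
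\end{proof}

\subsection{Relative obstruction theories}

\begin{prop}\label{cartesian}
Stabilization defines an isomorphism
$$\clK\simeq\frD\times_{\frM_1\times\frM_2}(\clK_1\times\clK_2).$$
Hence the upper left square of (\ref{main}) is cartesian.
\end{prop}
\begin{proof}
By {\bf Theorem \ref{AV}}(2), giving a map $f:\clC\to\clX$ is equivalent to giving contractions $q_i:\clC\to\clC_i$ and twisted stable maps $f_i:\clC_i\to\clX_i$, with $f=(f_1q_1,f_2q_2)$. Degrees correspond, and so do sectors by {\bf Lemma \ref{rational}}(2). We must check that $f$ is twisted stable if and only if $(q_1,q_2)$ is.

Since $f_1\times f_2$ is injective on stabilizers, $f$ is representable if and only if $(q_1,q_2)$ is. Let $Z$ be a rational component of a fiber of $C$ with fewer than three special points. If $q_i$ does not contract $Z$, its image is again a rational component with fewer than three special points, and the stable map $f_i$ does not contract that image. So $f$ contracts $Z$ if and only if $(q_1,q_2)$ does.
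\end{proof}

Let $E$ and $E_i$ be the obstruction theories of $\clK\to\frM$ and $\clK_i\to\frM_i$. By {\bf Proposition \ref{etale}}, $E$ is also an obstruction theory for $\clK\to\frD$, with the same virtual class.

\begin{prop}\label{obstruction}
As an obstruction theory for $\clK\to\frD$, $E$ is the pullback of $E_1\boxplus E_2$.
\end{prop}
\begin{proof}
Let $\pi:\clC\to\clK$ and $\pi_i:\clC_i\to\clK_i$ be the universal curves, $f_i:\clC_i\to\clX_i$ the universal maps, and $q_i:\clC\to\clC_i$ the morphism over $p_i$. Then $f^*T_\clX=\bigoplus_iq_i^*f_i^*T_{\clX_i}$. By base change, {\bf Lemma \ref{rational}}(1) and the projection formula, the pullback map
$$p_i^*R\pi_{i*}f_i^*T_{\clX_i}\to R\pi_*q_i^*f_i^*T_{\clX_i}$$
is an isomorphism. So $E=p_1^*E_1\oplus p_2^*E_2$.

The morphism $q_i$ lies over a morphism from the universal curve of $\frD$ to that of $\frM_i$. By functoriality of the cotangent complex, $d(f_iq_i)$ is therefore the composite
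$$q_i^*f_i^*\Omega_{\clX_i}\xrightarrow{q_i^*df_i}q_i^*\pi_i^*L_{\clK_i/\frM_i}=\pi^*p_i^*L_{\clK_i/\frM_i}\to\pi^*L_{\clK/\frD}.$$
By Section \ref{virtual}, this says that $E\to L_{\clK/\frD}$ restricts on the $i$-th summand to $p_i^*E_i\to p_i^*L_{\clK_i/\frM_i}\to L_{\clK/\frD}$.
\end{proof}

\begin{theo}\label{vertex}
For a stable type $v$ we have $h_*\vir{\clK}=\Delta^!(\vir{\clK_1}\times\vir{\clK_2})$.
\end{theo}
\begin{proof}
Give $P\to\frB$ the pullback of $E_1\boxplus E_2$. The morphism $\Delta'$ is a flat base change of $\Delta$, so it is a regular local immersion with the same Gysin map. By {\bf Theorem \ref{basechange}}(1), the right side equals $\vir{P}$. By {\bf Propositions \ref{birational}, \ref{cartesian}, \ref{obstruction}} and {\bf Theorem \ref{basechange}}(2), so does the left side.
\end{proof}

\subsection{Unstable vertices}\label{unstable_section}
Now let $v$ have genus zero, $n\in\{1,2\}$ and degree $(\beta_1,\beta_2)\neq0$. If $\beta_i=0$ we assume that $v_i$ is a degenerate type, since otherwise $\clK$ is empty, and we use (\ref{degenerate}). We take $\Mbar$ to be a point, so that $P=\clK_1\times\clK_2$ and $h=p$.

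\begin{prop}\label{unstable}
The class $h_*\vir{\clK}$ equals $\vir{\clK_1}\times\vir{\clK_2}$ if one of $\beta_1,\beta_2$ is zero. Otherwise it vanishes.
\end{prop}
\begin{proof}
We may assume $\beta_1\neq0$. Let $H$ be an ample class on $X_1$, and put $d=H\cdot\beta_1>0$. Add $m=3-n$ untwisted markings, and denote the resulting stacks by $\clK^+$ and $\clK_i^+$. Let $\varphi:\clK^+\to\clK$ and $\varphi_i:\clK_i^+\to\clK_i$ forget them. Uniqueness of stabilization gives $h\varphi=(\varphi_1\times\varphi_2)h^+$. As $\Mbar_{0,3}$ is a point, {\bf Theorem \ref{vertex}} reads
$$h^+_*\vir{\clK^+}=\vir{\clK_1^+}\times\vir{\clK_2^+}.$$
Cap both sides with the pullback of $H$ at each new marking, and push forward by $\varphi_1\times\varphi_2$. By (A),
$$d^m\,h_*\vir{\clK}=d^m\,\vir{\clK_1}\times\varphi_{2*}\vir{\clK_2^+}.$$
If $\beta_2=0$, the last factor is $\vir{\clK_2}$, by (B) and (\ref{degenerate}). If $\beta_2\neq0$, it is $\varphi_{2*}\varphi_2^*\vir{\clK_2}$, which is zero because $\varphi_2$ has relative dimension $m>0$.
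\end{proof}

\subsection{Graphs}
Let $\ttau$ be a gerby $\clX$-graph. Let $\tsig_i$ be the same graph with degrees and sectors projected to $\clX_i$. We assume that its unstable vertices of degree zero have degenerate types. This only excludes choices of sectors which no map can have (compare the footnote in \cite[Section 3.1]{AJT}). Let $\ttau_i$ be the stabilization of $\tsig_i$, let $\Delta$ be the diagonal of $\Mbar(\tau^s)$, and put
$$P=\clK(\clX_1,\ttau_1)\times_{\Mbar(\tau^s)}\clK(\clX_2,\ttau_2),\qquad \mathfrak{c}=\frac{\gamma(\ttau_1)\gamma(\ttau_2)}{\gamma(\ttau)}.$$
The morphisms $h_v:\clK(\clX,v)\to P_v$ of the vertices commute with evaluation. By (\ref{glue}) and (\ref{delete}) they glue to
$$h:\clK(\clX,\ttau)\to P.$$
This morphism projects a map to the two factors and stabilizes, so it is the morphism $h$ of \cite{AJT}.

\begin{theo}\label{graph}
If every unstable vertex of $\ttau$ has degree zero in one of the factors, then
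$$h_*\vir{\clK(\clX_1\times\clX_2,\ttau)}=\mathfrak{c}\,\Delta^!\big(\vir{\clK(\clX_1,\ttau_1)}\times\vir{\clK(\clX_2,\ttau_2)}\big).$$
For every other graph the left side is zero.
\end{theo}
\begin{proof}
Let $\Ibar$, $J_1$, $J_2$ be the products over the edges that (C) attaches to $\ttau$, $\tsig_1$, $\tsig_2$, and put $J=J_1\times J_2$. Consider the diagram
$$\xymatrix{
\clK(\clX,\ttau)\ar[r]^-u&\clK'\ar[r]^{h'}\ar[d]\ar@{}[rd]|{\square}&P\ar[r]\ar[d]\ar@{}[rd]|{\square}&J\ar[d]^{\delta_J}\\
&\prod_v\clK(\clX,v)\ar[r]^-{\prod h_v}&\prod_vP_v\ar[r]&J\times J.
}$$
The right square is cartesian by (\ref{glue}) and (\ref{delete}). The left square defines $\clK'$, and $h=h'u$.

By (\ref{kappa}), $\Ibar\to J$ is a gerbe under a group of order $N=\gamma(\tsig_1)\gamma(\tsig_2)/\gamma(\ttau)$. So in the factorization
$$\Ibar\to\Ibar\times_J\Ibar\to\Ibar\times\Ibar$$
of $\delta_{\Ibar}$, the first map is finite \'etale of degree $N$, and the second is an \'etale base change of $\delta_J$. By (\ref{glue}), $u$ is a base change of the first map, and
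$$\vir{\clK(\clX,\ttau)}=u^*\delta_J^!\prod_v\vir{\clK(\clX,v)}.$$
Gysin maps commute with proper pushforward, so
$$h_*\vir{\clK(\clX,\ttau)}=N\,\delta_J^!\prod_vh_{v*}\vir{\clK(\clX,v)}.$$
The factors on the right are given by {\bf Theorem \ref{vertex}} and {\bf Proposition \ref{unstable}}. If the hypothesis on $\ttau$ fails, one of them is zero. If it holds, we commute $\delta_J^!$ with $\Delta^!$ and obtain
$$h_*\vir{\clK(\clX,\ttau)}=N\,\Delta^!\big(\vir{\clK(\clX_1,\tsig_1)}\times\vir{\clK(\clX_2,\tsig_2)}\big).$$
By (\ref{delete}), replacing $\tsig_i$ with $\ttau_i$ replaces $N$ with $\mathfrak{c}$.
\end{proof}

\section{Gromov-Witten classes}\label{classes}
In this Section $\ttau$ satisfies the hypothesis of {\bf Theorem \ref{graph}}. The passage from virtual classes to Gromov-Witten classes is formal, as it is in \cite{Beh99} and \cite{AJT}.

\subsection{Weighted classes}
For a target $\clY$ and a gerby $\clY$-graph $\tsig$ with set of tails $S_\tsig$, let $\theta:\clM(\clY,\tsig)\to\clK(\clY,\tsig)$ be the fiber product of the marking gerbes at the tails. It has an evaluation map $ev:\clM(\clY,\tsig)\to I(\clY)^{S_\tsig}$. Its {\em weighted virtual class} is
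$$[\clM(\clY,\tsig)]^w=\Big(\prod_{j\in S_\tsig}\gamma(j)\Big)\,\theta^*\vir{\clK(\clY,\tsig)},$$
where $\gamma(j)$ is the order of the sector at $j$. Thus $\theta_*[\clM(\clY,\tsig)]^w=\vir{\clK(\clY,\tsig)}$.

Put $\clP=\clM(\clX_1,\ttau_1)\times_{\Mbar(\tau^s)}\clM(\clX_2,\ttau_2)$. The tails of $\ttau_i$ are those of $\ttau$, together with an untwisted tail for each deleted vertex of $\ttau$ of valence one. The marking gerbes of a map to $\clX$ map to those of its two stabilized projections. So $h$ lifts to $\widetilde h:\clM(\clX,\ttau)\to\clP$, compatibly with $ev$.

\begin{theo}\label{weighted}
We have
$$\widetilde h_*[\clM(\clX_1\times\clX_2,\ttau)]^w=\mathfrak{c}\,\Delta^!\big([\clM(\clX_1,\ttau_1)]^w\times[\clM(\clX_2,\ttau_2)]^w\big).$$
\end{theo}
\begin{proof}
The morphism $\clP\to P$ is a gerbe under a finite group, so pushforward along it is an isomorphism of rational Chow groups. It takes this identity to {\bf Theorem \ref{graph}}.
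\end{proof}

\subsection{The product formula}
Let $st:\clM(\clY,\tsig)\to\Mbar(\sigma^s)$ be the stabilization of the coarse curve. The {\em Gromov-Witten class} of $\omega\in H^*(I(\clY)^{S_\tsig})$ is
$$I^\clY_\tsig(\omega)=\gamma(\tsig)\,st_*\big(ev^*\omega\cap[\clM(\clY,\tsig)]^w\big),$$
regarded as a cohomology class on $\Mbar(\sigma^s)$ by Poincar\'e duality. Given $\omega_i\in H^*(I(\clX_i)^{S_{\ttau_i}})$, let $\omega_1\otimes\omega_2$ be their exterior product, viewed as an insertion for $\clX$ through $I(\clX)=I(\clX_1)\times I(\clX_2)$. An insertion at an extra tail of $\ttau_i$ is evaluated at the node from which that tail arises.

\begin{theo}\label{product}
In $H^*(\Mbar(\tau^s),\bbQ)$ we have
$$I^{\clX_1\times\clX_2}_\ttau(\omega_1\otimes\omega_2)=I^{\clX_1}_{\ttau_1}(\omega_1)\cup I^{\clX_2}_{\ttau_2}(\omega_2).$$
\end{theo}
\begin{proof}
Let $t:\clP\to\Mbar(\tau^s)$ be the projection, so that $st=t\widetilde h$. Put $\xi_i=ev^*\omega_i\cap[\clM(\clX_i,\ttau_i)]^w$. The class $ev^*(\omega_1\otimes\omega_2)$ is the pullback under $\widetilde h$ of $(ev^*\omega_1\times ev^*\omega_2)|_\clP$. By the projection formula and {\bf Theorem \ref{weighted}},
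\begin{align*}
I^{\clX}_\ttau(\omega_1\otimes\omega_2)
&=\gamma(\ttau)\,\mathfrak{c}\;t_*\Delta^!(\xi_1\times\xi_2)\\
&=\gamma(\ttau_1)\gamma(\ttau_2)\,\Delta^*(st_*\xi_1\times st_*\xi_2)
=I^{\clX_1}_{\ttau_1}(\omega_1)\cup I^{\clX_2}_{\ttau_2}(\omega_2).\qedhere
\end{align*}
\end{proof}

\begin{rema}\label{necessity}
Neither correction mentioned in the Introduction can be dropped.

(1) {\em Curve classes.} The right side of the product formula depends only on $(\beta_1,\beta_2)$. Let $X_1=X_2$ be a curve of genus at least two. On $X_1\times X_2$ let $F_1,F_2$ be the classes of the fibers, $D$ the diagonal and $K$ the canonical class. The effective classes $K$ and $K+D-F_1-F_2$ have the same projections. In genus $K^2+1$ the invariant of the first is $\pm1$, see \cite{LP}. The invariant of the second is zero, because this class ceases to be algebraic when the two curves are deformed independently. So the formula cannot hold for each class of $H_2(X_1\times X_2,\bbZ)$ separately.

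(2) {\em Unstable vertices.} Each unstable vertex of valence $n$ with both degrees nonzero makes the dimension of the left side of {\bf Theorem \ref{graph}} exceed that of the right side by $3-n$. For example, take $\clX_1=\clX_2=\bbP^1$ and two vertices of genus zero joined by an edge. Give one vertex degree zero and two tails, and the other degree $(1,1)$ and one tail. Insert a point class at one tail of each vertex and the unit at the third tail. For each factor the moduli space is $\Mbar_{0,2}(\bbP^1,1)=\bbP^1\times\bbP^1$, and the Gromov-Witten class in $H^*(\Mbar_{0,3})$ is $1$. For the product the moduli space has dimension five and the insertions have codimension four, so the class is $0$.
\end{rema}

\begin{thebibliography}{AMW}

\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, {\em Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

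\bibitem[AMW]{AMW} D. Abramovich, S. Marcus, J. Wise, {\em Comparison theorems for Gromov-Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014), 1611--1667.

\bibitem[AV]{AV} D. Abramovich, A. Vistoli, {\em Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem[AJT]{AJT} E. Andreini, Y. Jiang, H.-H. Tseng, {\em Gromov-Witten theory of product stacks}, Comm. Anal. Geom. 24 (2016), 223--277; arXiv:0905.2258.

\bibitem[B97]{Beh97} K. Behrend, {\em Gromov-Witten invariants in algebraic geometry}, Invent. Math. 127 (1997), 601--617.

\bibitem[B99]{Beh99} K. Behrend, {\em The product formula for Gromov-Witten invariants}, J. Algebraic Geom. 8 (1999), 529--541.

\bibitem[BF]{BF} K. Behrend, B. Fantechi, {\em The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[BM]{BM} K. Behrend, Yu. Manin, {\em Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. 85 (1996), 1--60.

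\bibitem[CR]{CR} W. Chen, Y. Ruan, {\em Orbifold Gromov-Witten theory}, in Orbifolds in mathematics and physics, Contemp. Math. 310 (2002), 25--85.

\bibitem[C]{Cos} K. Costello, {\em Higher genus Gromov-Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006), 561--601.

\bibitem[H]{Herr} L. Herr, {\em The log product formula}, Algebra Number Theory 17 (2023), no. 7; arXiv:1908.04936.

\bibitem[HW]{HW} L. Herr, J. Wise, {\em Costello's pushforward formula: errata and generalization}, Manuscripta Math. 171 (2023); arXiv:2103.10348.

\bibitem[HS]{HS} A. Hirschi, M. Swaminathan, {\em Global Kuranishi charts and a product formula in symplectic Gromov-Witten theory}, arXiv:2212.11797.

\bibitem[K]{Kre} A. Kresch, {\em Cycle groups for Artin stacks}, Invent. Math. 138 (1999), 495--536.

\bibitem[LP]{LP} J. Lee, T. H. Parker, {\em A structure theorem for the Gromov-Witten invariants of K\"ahler surfaces}, J. Differential Geom. 77 (2007), 483--513.

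\bibitem[LQ]{LQ} Y.-P. Lee, F. Qu, {\em A product formula for log Gromov-Witten invariants}, arXiv:1701.04527.

\bibitem[O]{Ols} M. Olsson, {\em (Log) twisted curves}, Compos. Math. 143 (2007), 476--494.

\bibitem[OW]{OW} M. Olsson, R. Webb, {\em Twisted stable maps with colliding points}, arXiv:2508.08787.

\bibitem[T]{Tseng} H.-H. Tseng, {\em A note on Virasoro constraints for products}, arXiv:2603.22486.

\end{thebibliography}

\end{document}
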